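\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Lpm}{\mathbf{LP}_{\mathcal M}}
\newcommand{\TAlg}{\mathbf{T}\textnormal{-}\mathbf{Alg}}
\newcommand{\PsTAlg}{\mathbf{Ps}\textnormal{-}\mathbf{T}\textnormal{-}\mathbf{Alg}}
\newcommand{\atwo}{\mathbf 2}
\DeclareMathOperator{\colim}{colim}

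\begin{document}
\title{Recognising accessible $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Accessible category, $2$-category, pseudomorphism, transport of structure, operad.}

\begin{abstract}
A $2$-category of structured categories can be accessible as a bicategory without being accessible in the classical sense. Under a mild hypothesis we show that the difference is exactly transport of structure along equivalences, and that it disappears once idempotents are split. For an arbitrary finitary $2$-monad on $\Cat$, we prove that the algebras and pseudomorphisms form an accessible $2$-category if and only if idempotents split. For a graded operad without constants, this happens if and only if the operad is free.
\end{abstract}
\maketitle

\section{Introduction}

There are two ways in which a $2$-category can be generated by its small objects. In the first, each object is a filtered \emph{bicolimit} of small ones. This is bi-accessibility, developed by Di Liberti and Osmond \cite{DLO}, and it is invariant under biequivalence. In the second, each object is a filtered colimit of small ones on the nose, so that the classical theory of accessible categories \cite{MP,AR} applies directly.

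Building on Makkai's generalised sketches \cite{Mak}, Bourke \cite{Bou} showed that monoidal categories, bicategories and regular categories, taken with their pseudomorphisms, have the second property. He also showed that strict monoidal categories do not, although they form a biequivalent $2$-category. So classical accessibility detects something that bicategory theory cannot see, and Bourke proposed that what it detects is the weakness of the structure.

Several sufficient conditions for accessibility are now known. These include cellularity of a diagram shape and flexibility of a $2$-monad \cite{Bou}, the closure properties of accessible $\infty$-cosmoi established by Bourke and Lack \cite{BL1,BL2}, and axiomatisability by an isoregular theory in the sense of Gambino and Tendas \cite{GT}. Less is known about necessity. The closest result is Theorem 7.4 of \cite{Bou}, which treats finitary $2$-monads that preserve bijections on objects and have injective unit. For these, accessibility holds just when each pseudoalgebra is isomorphic to a strict one. That theorem does not say which $2$-monads have this property, and it does not reach structures that are not monadic.

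In this paper we give a necessary and sufficient condition which needs no presentation of the structure, by a monad or otherwise. It takes the form
\[
\textit{accessibility}\;=\;\textit{bi-accessibility}\;+\;\textit{transport of structure}.
\]
Here transport means that a structure on a category can be moved to any equivalent category. This is the homotopy invariance familiar from the work of Boardman and Vogt \cite{BV} and Kelly \cite{Kel}. We then determine, for a large class of algebraic structures, exactly when transport holds.

Section~\ref{sect:background} fixes terminology. Section~\ref{sect:concrete} introduces \emph{concrete} $2$-categories, an abstraction of the way in which pseudomorphisms lie over functors. We show there that transport turns bilimits and bicolimits into strict ones.

Section~\ref{sect:recognition} contains our main result, Theorem~\ref{thm:main}, which is the above equation for concrete $2$-categories satisfying a mild non-degeneracy condition. It follows that such a $2$-category, if bi-accessible, always has an accessible idempotent completion. It also follows that a bi-accessible doctrine has just one accessible model of this kind over a given base, up to $2$-equivalence.

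In Section~\ref{sect:monads} we prove that the idempotent completion of $\TAlg$ is accessible, with flexible limits, for \emph{every} finitary $2$-monad on $\Cat^X$. Section~\ref{sect:operads} gives an explicit obstruction to transport for operadic structures. It yields Theorem~\ref{thm:operads}: \emph{the algebras for a graded operad without constants form an accessible $2$-category if and only if the operad is free}. There is also a version with a unit. In particular, the cellularity theorem of \cite{Bou} has an exact converse for graded categories.

For operads with non-trivial $2$-cells, or without a grading, our explicit condition is shown only to be necessary. Section~\ref{sect:ungraded} explains why less can be expected there: without a grading the problem is undecidable.

\section{Background and terminology}\label{sect:background}

\subsection{Accessible $2$-categories}
All $2$-categories are locally small, and $\C_0$ is the underlying category of $\C$. We follow the conventions of \cite{Bou}, whose results we number as in the first arXiv version. Thus filtered colimits are conical colimits in the $\Cat$-enriched sense, and $A$ is $\lambda$-presentable if $\C(A,-):\C\to\Cat$ preserves $\lambda$-filtered colimits. The $2$-category $\C$ is $\lambda$-accessible if it has these colimits and a set of $\lambda$-presentable objects of which every object is a $\lambda$-filtered colimit. A $2$-functor is accessible if it preserves $\lambda$-filtered colimits for some $\lambda$.

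For regular cardinals $\lambda<\mu$ we write $\lambda\ll\mu$ if $\theta^{<\lambda}<\mu$ for all $\theta<\mu$. This holds for $\mu=(2^\theta)^+$ whenever $\theta\geq\lambda$. If $\lambda\ll\mu$ and $I$ is a $\lambda$-directed poset, then the $\lambda$-directed subsets of $I$ of size less than $\mu$ form a $\mu$-directed poset with union $I$. As in Section 2.A of \cite{AR}, a $\lambda$-accessible $2$-category is therefore $\mu$-accessible. Its $\mu$-presentable objects are the retracts of $\lambda$-directed colimits of fewer than $\mu$ $\lambda$-presentable objects.

Flexible limits \cite{BKPS} are those generated by products, inserters, equifiers and splittings of idempotents. They are bilimits, and they include all pseudolimits. A $2$-category $\C$ belongs to the class $\Lpm$ of \cite{Bou} if
\begin{itemize}
\item it is accessible and has filtered colimits and flexible limits;
\item finite flexible limits commute with filtered colimits;
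\item the retract equivalences form an accessible full subcategory of $\C^{\atwo}_0$, closed under filtered colimits.
\end{itemize}
A morphism of $\Lpm$ preserves flexible limits and filtered colimits. The basic example is $\Cat^X$ for a set $X$. We will need the following fact, for which compare \cite{BL1,BL2}.

\begin{Lemma}\label{lem:bicolimit}
If $\C\in\Lpm$ then filtered colimits in $\C$ are bicolimits.
\end{Lemma}
\begin{proof}
Let $x_i:X_i\to X$ be a filtered colimit. Cocones form a full subcategory of pseudococones, so it is enough to show that a pseudococone $f_i:X_i\to Y$ is isomorphic to a cocone.

Form the pseudolimit $Z_i$ of the arrow $f_i$, with projections $p_i:Z_i\to X_i$ and $q_i:Z_i\to Y$ and isomorphism $f_ip_i\cong q_i$. These spans are strictly functorial in $i$, and each $p_i$ is a retract equivalence. Hence so is the colimit $p:Z\to X$. Let $s$ be a section of $p$, let $q:Z\to Y$ be induced by the $q_i$, and put $f=qs$. Then $fp\cong q$, which gives isomorphisms $fx_ip_i\cong q_i\cong f_ip_i$ compatible with the transition maps. Cancelling the equivalences $p_i$ gives the required invertible modification $fx_i\cong f_i$.
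\end{proof}

\subsection{Bi-accessible $2$-categories}
By a \emph{$\lambda$-directed bicolimit} we mean the bicolimit of a pseudofunctor defined on a $\lambda$-directed poset. We call $\D$ \emph{$\lambda$-bi-accessible} if it has these bicolimits, together with a set $\G$ of objects such that
\begin{itemize}
\item $\D(G,-)$ preserves $\lambda$-directed bicolimits for each $G\in\G$;
\item each object is a $\lambda$-directed bicolimit of objects of $\G$.
\end{itemize}
It is \emph{bi-accessible} if this holds for some $\lambda$. A $2$-functor is bi-accessible if it preserves $\lambda$-directed bicolimits for some $\lambda$. Passing to directed subsets as above shows that $\lambda$-bi-accessibility implies $\mu$-bi-accessibility when $\lambda\ll\mu$.

\begin{Remark}\label{rk:dlo}
In \cite{DLO} the bicolimits are indexed by bifiltered $2$-categories rather than posets. A finitely bipresentable $2$-category in that sense is $\aleph_1$-bi-accessible in ours. To see this, write each indexing $2$-category as the $\aleph_1$-directed union of its countable sub-$2$-categories.
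\end{Remark}

\subsection{Discrete isofibrations}
A functor is a \emph{discrete isofibration} if isomorphisms lift along it uniquely. We use three elementary facts repeatedly.
\begin{itemize}
\item An isomorphism that a discrete isofibration sends to an identity is itself an identity.
\item An equivalence between two discrete isofibrations, commuting with the projections to a common base, is an isomorphism.
\item Discrete isofibrations are closed under filtered colimits in $\Cat^{\atwo}$.
\end{itemize}

\section{Concrete $2$-categories and transport of structure}\label{sect:concrete}

A functor isomorphic to a strong monoidal one is strong monoidal in exactly one compatible way. We take this property of pseudomorphisms as a definition.

\begin{Def}
A $2$-functor $V:\D\to\C$ is \emph{concrete} if it is an isofibration and each functor $\D(A,B)\to\C(VA,VB)$ is a discrete isofibration. It has \emph{transport} if, for each $A\in\D$ and equivalence $e:Y\to VA$, there is an equivalence $f:B\to A$ with $VB=Y$ and $Vf=e$.
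\end{Def}

For concrete $V$ it is enough to ask that $Vf\cong e$. It follows that transport is unchanged on reversing the $1$-cells.

\begin{Examples}
The forgetful $2$-functors from algebras or pseudoalgebras for a $2$-monad are concrete, whether one takes pseudo, lax or colax morphisms. So are $Ps(\A,\C)\to\C^{ob\A}$, where $Ps(\A,\C)$ consists of $2$-functors and pseudonatural transformations, and the forgetful $2$-functor from regular categories to $\Cat$. Strict morphisms do not in general give concrete $2$-functors.
\end{Examples}

\subsection{Lifting diagrams and limits}

\begin{Lemma}\label{lem:cartesian}
Let $V$ be concrete and $f:A\to B$ an equivalence in $\D$. Then $f$ is both cartesian and cocartesian for $V$. In particular, if $Vf$ is a split epimorphism, a split monomorphism or an isomorphism, then so is $f$.
\end{Lemma}
\begin{proof}
Consider the comparison
\[\D(E,A)\longrightarrow \C(VE,VA)\times_{\C(VE,VB)}\D(E,B).\]
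The pullback of the equivalence $\C(VE,Vf)$ along an isofibration is an equivalence, so the comparison is one too. It is a map of discrete isofibrations over $\C(VE,VA)$, and hence is invertible. Thus $f$ is cartesian, and dually it is cocartesian. A section $s$ of $Vf$ satisfies $Vf\circ s=V1_B$, and so lifts to a section of $f$. The remaining claims follow by duality.
\end{proof}

\begin{Lemma}\label{lem:lift}
Let $V$ be concrete with transport. Suppose given a pseudofunctor $F:\A\to\D$, a $2$-functor $Y:\A\to\C$ and a pseudonatural equivalence $e:Y\to VF$. Then $F$ is equivalent to a $2$-functor $F'$ with $VF'=Y$.
\end{Lemma}
\begin{proof}
Lift each $e_a$ to an equivalence $g_a:F'a\to Fa$. Conjugating $F$ by these gives a pseudofunctor $F''$ with the objects $F'a$, and makes $g:F''\to F$ pseudonatural. Since $Vg$ and $e$ have the same components, comparing their pseudonaturality cells gives isomorphisms $VF''\alpha\cong Y\alpha$ for the $1$-cells $\alpha$ of $\A$. These are natural in $\alpha$ and compatible with composition and identities.

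Lift them to isomorphisms $F''\alpha\cong F'\alpha$, and conjugate $F''$ by the lifts. The result is a pseudofunctor $F'$ with $VF'=Y$. Its constraint cells lie over identities, and so are identities.
\end{proof}

\begin{Cor}\label{cor:rectify}
If moreover $\C$ has flexible limits, then each pseudofunctor $F:I\to\D$ from a poset is equivalent to a functor.
\end{Cor}
\begin{proof}
Let $Y_i$ be the pseudolimit of the restriction of $VF$ to $\{k:k\geq i\}$. Restriction of pseudocones makes $Y$ a functor. The projections $Y_i\to VF_i$ form a pseudonatural equivalence, since $i$ is the least element of the index set. Now apply Lemma~\ref{lem:lift}.
\end{proof}

\begin{Prop}\label{prop:limits}
Let $V$ be concrete, $F:\mathcal J\to\D$ a $2$-functor and $W:\mathcal J\to\Cat$ a weight. Suppose that the limit $\{W,VF\}$ exists and is a bilimit.
\begin{enumerate}
\item If $\{W,F\}$ exists, then it is a bilimit.
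\item If $V$ has transport, and the $W$-weighted bilimit of $F$ exists and is preserved by $V$, then $\{W,F\}$ exists and is preserved by $V$.
\end{enumerate}
The dual statements hold for colimits.
\end{Prop}
\begin{proof}
Write $Cone(E,F)\subseteq PsCone(E,F)$ for the categories of $2$-natural and of pseudonatural transformations $W\to\D(E,F-)$. The inclusion is full. The functor $PsCone(E,F)\to PsCone(VE,VF)$ is a discrete isofibration: the components of an invertible modification lift uniquely, and the new pseudonaturality cells are then forced. Moreover a pseudocone is strict just when its image is. Hence $Cone(E,F)\to Cone(VE,VF)$ is a discrete isofibration too.

For (1), the image of any pseudocone is isomorphic to a strict cone, by the hypothesis on $\{W,VF\}$. Lifting this isomorphism shows that the pseudocone is itself isomorphic to a strict cone.

For (2), let $\xi$ be a bilimit cone with vertex $B$. There is an equivalence $e:\{W,VF\}\to VB$ such that $V\xi\circ e$ is isomorphic to the universal strict cone. Lift $e$ to an equivalence $L\to B$, and then lift the isomorphism. This gives a strict cone with vertex $L$ which lies over the universal one and is a bilimit cone. The induced functor $\D(E,L)\to Cone(E,F)$ is therefore an equivalence. It is a map of discrete isofibrations over the isomorphism $\C(VE,VL)\cong Cone(VE,VF)$, and so is invertible.
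\end{proof}

\subsection{Adding transport}

\begin{Prop}\label{prop:completion}
Let $V:\D\to\C$ be a $2$-functor that is faithful on invertible $2$-cells. Then $V$ factors as a biequivalence $\D\to\D^t$ followed by a concrete $2$-functor $\D^t\to\C$ with transport. If $V$ is concrete then $\D\to\D^t$ is an isomorphism on hom-categories.
\end{Prop}
\begin{proof}
Let $\E$ be the following $2$-category. Its objects are triples $(A,Y,e)$ with $e:Y\to VA$ an equivalence. A $1$-cell $(A,Y,e)\to(A',Y',e')$ consists of $f:A\to A'$, $u:Y\to Y'$ and an isomorphism $e'u\cong Vf\circ e$. A $2$-cell is a compatible pair of $2$-cells. The projection $\E\to\D$ is a biequivalence with section $A\mapsto(A,VA,1)$, and the projection $\E\to\C$ is an isofibration on hom-categories.

Call an invertible $2$-cell of $\E$ \emph{vertical} if its image in $\C$ is an identity. By the hypothesis on $V$, there is at most one vertical $2$-cell between any two $1$-cells. Vertical $2$-cells are closed under inverses and both kinds of composition. We may therefore collapse them to identities, obtaining a $2$-category $\D^t$ and a $2$-functor $\E\to\D^t$ which is the identity on objects and an equivalence on homs.

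The induced $2$-functor $\D^t\to\C$ is locally an isofibration. Lifts are now unique, since an isomorphism over an identity is an identity. An equivalence $d:Z\to Y$ lifts to the equivalence $(1,d):(A,Z,ed)\to(A,Y,e)$, which is invertible if $d$ is. Finally, if $V$ is concrete then each $\D(A,B)\to\D^t(A,B)$ is an equivalence of discrete isofibrations over $\C(VA,VB)$.
\end{proof}

Transport cannot be necessary for accessibility without some hypothesis. For instance, the discrete categories form an accessible full sub-$2$-category of $\Cat$. The following condition excludes such degenerate cases.

\begin{Def}
A concrete $V$ is \emph{ample} if each equivalence $Y\to VA$ is isomorphic to a composite $Vf\circ j$, where $f:A'\to A$ is an equivalence and $j:Y\to VA'$ is a split monomorphism.
\end{Def}

\begin{Example}\label{ex:ample}
If $V$ has transport then it is ample. Now let $\C=\Cat^X$, and suppose that each $A\in\D$ is equivalent to objects $A'$ for which all isomorphism classes in $VA'$ are as large as we please. Then $V$ is ample. Indeed $j$ can be chosen injective on objects, and an equivalence of categories that is injective on objects has a retraction. The idea of making room in this way appears in Schauenburg's strictification theorem \cite{Sch}.
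\end{Example}

\begin{Prop}\label{prop:retract}
Let $V$ be concrete and ample. Then each object of $\D^t$ is a retract of an object of $\D$. If idempotents split in $\D$, then $V$ has transport.
\end{Prop}
\begin{proof}
Regard $\D$ as a full sub-$2$-category of $\D^t$. Each $B\in\D^t$ admits an equivalence to some $A\in\D$. By ampleness it then admits an equivalence $B\to A'$, with $A'\in\D$, lying over a split monomorphism. By Lemma~\ref{lem:cartesian} this equivalence is a split monomorphism.

If idempotents split in $\D$, it follows that $B$ is isomorphic to an object of $\D$. Since $V$ is an isofibration, the isomorphism may be taken to lie over an identity. So $\D$ inherits transport from $\D^t$.
\end{proof}

\section{The recognition theorem}\label{sect:recognition}

Throughout this section the base $\C$ belongs to $\Lpm$. The main work is to pass from bicolimits of small objects to strict colimits of small objects.

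\begin{Prop}\label{prop:core}
Let $V:\D\to\C$ be concrete with transport. If $\D$ and $V$ are bi-accessible, then they are accessible.
\end{Prop}
\begin{proof}
Choose $\lambda$ such that $\C$ is $\lambda$-accessible, $\D$ is $\lambda$-bi-accessible with generating set $\G$, and $V$ preserves $\lambda$-directed bicolimits. By Lemma~\ref{lem:bicolimit} and Proposition~\ref{prop:limits}, $\D$ has $\lambda$-directed, and hence $\lambda$-filtered, colimits. These are preserved by $V$ and are bicolimits.

Let $\mathcal P$ be a set of representatives for the $\lambda$-presentable objects of $\C$. Choose $\mu\gg\lambda$ larger than $|\mathcal P|$, and larger than the number of arrows in each $\C(P,Q)$ and $\C(P,VG)$ for $P,Q\in\mathcal P$ and $G\in\G$. Call $B\in\D$ \emph{small} if $VB$ is $\mu$-presentable and $B$ is a $\lambda$-directed bicolimit of fewer than $\mu$ objects of $\G$. We will show that the small objects witness $\mu$-accessibility.

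\smallskip
\emph{Step 1: the small objects are $\mu$-presentable and form a set up to isomorphism.} Let $B$ be small. Then $\D(B,-)$ is equivalent to a pseudolimit of fewer than $\mu$ $2$-functors $\D(G,-)$. So for a $\mu$-directed diagram $(A_i)$ the comparison
\[\colim\D(B,A_i)\to\D(B,\colim A_i)\]
is an equivalence. It is a map of discrete isofibrations over the corresponding comparison for $VB$, which is invertible. Hence it is invertible.

There is only a set of small objects up to equivalence. By Lemma~\ref{lem:cartesian}, an object $B$ with an equivalence $B\to R$ is determined up to isomorphism by $R$ and the map $VB\to VR$. There is only a set of possibilities for these, up to isomorphism.

\smallskip
\emph{Step 2: a category of approximations.} Fix $A\in\D$. By Corollary~\ref{cor:rectify} there are a $\lambda$-directed poset $I$, a functor $F:I\to\D$ whose values are equivalent to objects of $\G$, and an equivalence $g:A\to A'=\colim F$. Let $\mathcal S$ be the poset of $\lambda$-directed subsets $K\subseteq I$ with $|K|<\mu$. Write $F_K$ for the colimit of $F$ over $K$. Then the maps $c_K:F_K\to A'$ form a $\mu$-directed colimit.

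Let $\K$ be the category of quadruples $\kappa=(K,Y,u,w)$ in which $K\in\mathcal S$, the object $Y\in\C$ is $\mu$-presentable, and
\[u:Y\to VA,\qquad w:Y\to VF_K\qquad\text{satisfy}\qquad Vc_K\circ w=Vg\circ u.\]
A morphism $\kappa\to\kappa'$ is an inclusion $K\subseteq K'$ together with a map $y:Y\to Y'$ compatible with the $u$'s and the $w$'s.

The category $\C_\mu/VA$ of pairs $(Y,u)$ is $\mu$-filtered, and $\C(Y,VA')$ is the colimit of the $\C(Y,VF_K)$. So given a diagram in $\K$ with fewer than $\mu$ arrows, any cocone under its image in $\C_\mu/VA$ extends to a cocone in $\K$, with $K$ as large as we please. Hence $\K$ is $\mu$-filtered, and its projections to $\C_\mu/VA$ and to $\mathcal S$ are final. In particular the colimit of the arrows $w$ is $Vg$.

\smallskip
\emph{Step 3: each $\kappa$ maps to a quadruple whose $w$ is an equivalence.} Let $P\in\mathcal P$. By the choice of $\mu$, the category $\C(P,Y)$ has fewer than $\mu$ arrows. The category $\C(P,VF_K)=\colim_{i\in K}\C(P,VF_i)$ is equivalent to one with fewer than $\mu$ arrows. The $\mu$-filtered colimit of the functors $\C(P,w)$ is the equivalence $\C(P,Vg)$. We can therefore find $\kappa\to\kappa'$ meeting the following requirements for all $P$, since there are fewer than $\mu$ of them.
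\begin{itemize}
\item Each isomorphism class of $\C(P,VF_K)$ is sent into the essential image of $\C(P,w')$.
\item For $a,b:P\to Y$, each $2$-cell $wa\Rightarrow wb$ is sent to one of the form $w'\alpha$ with $\alpha:ya\Rightarrow yb$.
\item Parallel $2$-cells of $\C(P,Y)$ identified by $w$ are identified by $y$.
\end{itemize}
Iterate this to obtain a chain of length $\lambda$ in $\K$, choosing cocones at limit stages. Take the union of the $K$'s and the colimit of the $Y$'s. As $\lambda<\mu$, the result is an object of $\K$, and for this object each $\C(P,w)$ is an equivalence. Every object of $\C$ is a bicolimit of objects of $\mathcal P$, so $w$ is an equivalence.

\smallskip
\emph{Step 4: lifting the approximations.} By Step 3, the quadruples with $w$ an equivalence form a final, $\mu$-filtered, full subcategory $\K'\subseteq\K$. For $\kappa\in\K'$, lift $w$ to an equivalence $g_\kappa:B_\kappa\to F_K$. Then $B_\kappa$ is small. The $g_\kappa$ are cartesian by Lemma~\ref{lem:cartesian}, so the $B_\kappa$ extend uniquely to a functor over $\kappa\mapsto Y$ for which the $g_\kappa$ are natural. As $g$ is cartesian too, the maps $u$ lift to a cocone $b_\kappa:B_\kappa\to A$ with $gb_\kappa=c_Kg_\kappa$.

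Let $b:\colim B_\kappa\to A$ be the induced map. Then $gb$ is the colimit of the equivalences $g_\kappa$. It is an equivalence because these colimits are bicolimits, and so $b$ is an equivalence. But $Vb$ is invertible by Step 2, and hence $b$ is invertible by Lemma~\ref{lem:cartesian}. Thus $A$ is a $\mu$-filtered colimit of small objects.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $\C\in\Lpm$ and let $V:\D\to\C$ be concrete and ample. The following are equivalent.
\begin{enumerate}
\item $\D$ and $V$ are accessible.
\item $\D$ and $V$ are bi-accessible, and idempotents split in $\D$.
\item $\D$ and $V$ are bi-accessible, and $V$ has transport.
\end{enumerate}
Suppose further that $V$ reflects equivalences. Then $\D$ and $V$ belong to $\Lpm$ if and only if these conditions hold and $\D$ has small bilimits and $\aleph_0$-directed bicolimits, all preserved by $V$.
\end{Theorem}
\begin{proof}
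Proposition~\ref{prop:retract} gives $(2)\Rightarrow(3)$, and Proposition~\ref{prop:core} gives $(3)\Rightarrow(1)$.

Assume (1). Idempotents split in any accessible category, so $V$ has transport by Proposition~\ref{prop:retract}. Choose $\lambda$ such that $\D$ is $\lambda$-accessible and $V$ preserves $\lambda$-filtered colimits. These colimits are bicolimits by Proposition~\ref{prop:limits}(1), and by Corollary~\ref{cor:rectify} they account for all $\lambda$-directed bicolimits. Therefore $\D$ and $V$ are bi-accessible, with the $\lambda$-presentable objects as generators. This proves (2).

We turn to the final claim. If $\D$ and $V$ belong to $\Lpm$, then pseudolimits provide the bilimits, and the preceding paragraph provides the directed bicolimits. Conversely, Proposition~\ref{prop:limits}(2) shows that $\D$ has flexible limits and filtered colimits, preserved by $V$. By Lemma~\ref{lem:cartesian}, $V$ reflects isomorphisms, so finite flexible limits commute with filtered colimits in $\D$. By the same lemma, $f$ is a retract equivalence just when $Vf$ is. The retract equivalences of $\D$ are thus the inverse image of those of $\C$ under a functor between accessible categories that preserves filtered colimits. So they are closed under filtered colimits, and they are accessible by Remark 2.50 of \cite{AR}.
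\end{proof}

\begin{Cor}\label{cor:cauchy}
Let $V:\D\to\C$ be concrete and ample, with $\D$ and $V$ bi-accessible. Then the idempotent completion of $\D$ is $\D^t$, and this is accessible.
\end{Cor}
\begin{proof}
By Proposition~\ref{prop:core}, $\D^t$ is accessible, so its idempotents split. It contains $\D$ as a full sub-$2$-category, and each of its objects is a retract of an object of $\D$ by Proposition~\ref{prop:retract}.
\end{proof}

Say that $(\D,V)$ and $(\D',V')$ are \emph{biequivalent over $\C$} if there is a biequivalence $H:\D\to\D'$ with $V'H$ pseudonaturally equivalent to $V$.

\begin{Cor}\label{cor:unique}
Let $V:\D\to\C$ be faithful on invertible $2$-cells, with $\D$ and $V$ bi-accessible. Then $(\D,V)$ is biequivalent over $\C$ to a pair that is concrete, ample and accessible. This pair is unique up to $2$-equivalence over $\C$.
\end{Cor}
\begin{proof}
For existence take $\D^t$. Let $(\D_1,V_1)$ and $(\D_2,V_2)$ be two such pairs. Both have transport by Theorem~\ref{thm:main}. By Lemma~\ref{lem:lift}, the biequivalence between them can be taken to be a $2$-functor $H$ with $V_2H=V_1$. On each hom it is an equivalence of discrete isofibrations, and so an isomorphism. Given $B\in\D_2$, choose an equivalence $B\to HA$, and lift its image in $\C$ to an equivalence $A_1\to A$. By Lemma~\ref{lem:cartesian}, $B\cong HA_1$.
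\end{proof}

\begin{Examples}
\begin{enumerate}
\item Let $T$ be a pseudomonad on $\Cat$ that preserves bifiltered bicolimits. By \cite{DLO}, its pseudoalgebras and pseudomorphisms form a finitely bipresentable $2$-category. The forgetful $2$-functor preserves bilimits and bifiltered bicolimits, reflects equivalences, and is concrete with transport. So this $2$-category belongs to $\Lpm$. For strict $2$-monads this is part of Proposition 7.1 of \cite{Bou}.
\item Let $\D$ be any finitely bipresentable $2$-category, with generating set $\G$ of finitely presentable objects. The $2$-functor $\D\to\Cat^{\G}$ with components $\D(G,-)$ is faithful on $2$-cells and reflects equivalences. It also preserves bilimits and directed bicolimits. Hence $\D^t\in\Lpm$.
\item Biased and unbiased monoidal categories form $2$-equivalent $2$-categories, as noted in Section 6.2 of \cite{Bou}. By Corollary~\ref{cor:unique}, the same is true of any two concrete, ample and accessible presentations of one doctrine.
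\end{enumerate}
\end{Examples}

\section{Algebras for an arbitrary finitary $2$-monad}\label{sect:monads}

For $2$-categories of algebras, even ampleness is not needed to control the idempotent completion. Let $T$ be a finitary $2$-monad on $\Cat^X$. We write $\TAlg\subseteq\PsTAlg$ for the $2$-categories of strict algebras and of pseudoalgebras, both with pseudomorphisms. Their forgetful $2$-functors $U$ are concrete and reflect equivalences. We will use the following known results.
\begin{itemize}
\item $\PsTAlg$ and its forgetful $2$-functor belong to $\Lpm$ \cite[Proposition 7.1]{Bou}.
\item $\TAlg$ has products, inserters and equifiers, preserved by $U$ \cite[Section 2]{BKP}.
\item The inclusion of the strict algebras and strict morphisms into $\PsTAlg$ has a left $2$-adjoint $A\mapsto A'$ \cite{Lack}. We write $q_A:A\to A'$ for its unit.
\item If $A$ is strict then $q_A$ is an equivalence with a retraction \cite[Section 4]{BKP}.
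\end{itemize}
Let $\R\subseteq\PsTAlg$ be the full sub-$2$-category of those $A$ for which each component of $Uq_A$ is an equivalence that is injective on objects.

\begin{Theorem}\label{thm:monads}
For any finitary $2$-monad $T$ on $\Cat^X$, the idempotent completion of $\TAlg$ is $\R$, and $\R\in\Lpm$. Hence the following are equivalent.
\begin{enumerate}
\item Idempotents split in $\TAlg$.
\item The category $\TAlg_0$ is accessible.
\item $\TAlg\in\Lpm$.
\end{enumerate}
If $U:\TAlg\to\Cat^X$ is ample, they hold if and only if $U$ has transport.
\end{Theorem}
\begin{proof}
Strict algebras lie in $\R$, and $\R$ is closed under retracts by the naturality of $q$. Conversely, if $A\in\R$ then $q_A$ is an equivalence over a split monomorphism, so that $A$ is a retract of $A'$ by Lemma~\ref{lem:cartesian}. Since idempotents split in $\PsTAlg$, this identifies $\R$ as the idempotent completion.

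The functor $A\mapsto Uq_A$ preserves filtered colimits, because $A\mapsto A'$ is a left adjoint and $T$ is finitary. Within $\Cat^{\atwo}$, the equivalences that are injective on objects are defined by injectivity with respect to finitely many maps between finitely presentable objects. They are therefore accessible and closed under filtered colimits. Hence the same is true of $\R_0$ within $\PsTAlg_0$.

Next we show that $\R$ is closed under flexible limits. Given $f,g:A\rightrightarrows B$ in $\R$, choose a retraction $r$ of $q_A$. The pair $(f,g)$ is a retract of the pair $(q_Bfr,q_Bgr)$ in $\TAlg$. So its inserter is a retract of a strict algebra. The same argument applies to products and equifiers. Thus $\R$ is closed in $\PsTAlg$ under flexible limits and filtered colimits, and has an accessible underlying category. It therefore inherits the remaining conditions defining $\Lpm$.

This proves $(1)\Rightarrow(3)$, and $(3)\Rightarrow(2)\Rightarrow(1)$ is immediate. If $U$ is ample then (1) implies transport by Proposition~\ref{prop:retract}. Conversely, suppose that $U$ has transport and let $A\in\R$. Lift $Uq_A$ to an equivalence $B\to A'$ with $B$ strict. Then $A\cong B$ by Lemma~\ref{lem:cartesian}, which gives (1).
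\end{proof}

\section{Operads, equidivisibility and freeness}\label{sect:operads}

We now ask which equations between objects are compatible with transport. Let $P$ be a symmetric operad in $\Cat$ with set of colours $X$, and let $T$ be the associated finitary $2$-monad on $\Cat^X$. We regard operads of sets as discrete operads in $\Cat$. A pseudomorphism $f:A\to B$ of $T$-algebras has structure isomorphisms
\[\varphi(p,\bar s):p(f\bar s)\to f(p(\bar s)),\]
which are natural, equivariant, and compatible with identities and operadic composition.

The forgetful $2$-functor of $\TAlg$ is always ample. Indeed, the indiscrete category on the objects of a large free algebra is again an algebra, and multiplying by it enlarges every isomorphism class as in Example~\ref{ex:ample}. So by Theorem~\ref{thm:monads}, \emph{$\TAlg$ is accessible if and only if it has transport}.

Call $P$ \emph{positive} if
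\begin{itemize}
\item it has no constants, that is, no nullary operations;
\item no non-identity morphism of $P$ begins or ends at an identity operation;
\item a composite $p\circ\bar q=p\circ(q_1,\dots,q_k)$ is an identity only when $p$ and all the $q_i$ are.
\end{itemize}
Call $P$ \emph{unitary} if it has one colour and $P(0)$ is the terminal category. We write $P_+$ for the suboperad of operations of positive arity.

\subsection{An obstruction to transport}
Let $P$ be positive, let $G$ be a coloured set of generators, and let $F$ be the set of objects of the free algebra $TG$. Then $F=G\sqcup F^+$, where $F^+$ consists of the values of non-identity operations.

A \emph{decomposition} is a pair $(p,\bar s)$, taken up to the action of the symmetric group, in which $p$ is a non-identity operation and $\bar s$ is a tuple in $F$ of the appropriate colours. Its \emph{value} is $p(\bar s)$. It is \emph{proper} if some $s_i$ lies in $F^+$. Consider the equivalence relation on proper decompositions generated by the following two moves.
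\begin{itemize}
\item[(D1)] $(p\circ\bar q,\bar s)\sim(p,\bar q(\bar s))$, whenever $p$ is not an identity and some $s_j$ lies in $F^+$.
\item[(D2)] $(p,\bar q(\bar g))\sim(p',\bar q'(\bar g))$, whenever $\bar g$ is a tuple of generators and there are morphisms $p\to p'$ and $q_i\to q_i'$ in $P$.
\end{itemize}
Neither move changes which generators occur.

\begin{Def}
$P$ is \emph{equidivisible} if, for each operation $r$ and distinct generators $a_1,\dots,a_n$, all proper decompositions with value $r(a_1,\dots,a_n)$ are equivalent.
\end{Def}

The name comes from Levi's condition on monoids \cite{Levi}. The proof of the next result builds an algebra in which a failure of equidivisibility shows up in the manner of a Massey product.

\begin{Prop}\label{prop:obstruction}
Suppose that $P$ is positive, or that $P$ is unitary with $P_+$ positive. If $\TAlg_0$ is accessible then $P_+$ is equidivisible.
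\end{Prop}
\begin{proof}
Suppose first that $P$ is positive, and that $d$ and $d'$ are inequivalent proper decompositions of $r(a_1,\dots,a_n)$. Let $G=\{a_1,b_1,\dots,a_n,b_n\}$, where $b_k$ has the same colour as $a_k$. Define a $\mathbb Z/2$-valued function $c$ on decompositions by letting it be $1$ on the equivalence class of $d$ and $0$ elsewhere. In particular, $c$ vanishes on improper decompositions.

\smallskip
\emph{The algebra.} Let $A$ be the groupoid with objects $F$ in which the generators are isolated, and $A(s,t)=\mathbb Z/2$ for all $s,t\in F^+$ of the same colour. Composition is addition. The operad acts on objects as in $F$, and identity operations act as identities. Given a morphism $\gamma:p\to p'$ between non-identity operations and arrows $\bar\alpha:\bar s\to\bar t$ of $A$, put
\[\gamma(\bar\alpha)=c(p',\bar t)-c(p,\bar s)\;\in\;A(p(\bar s),p'(\bar t)).\]
This is functorial and equivariant.

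Associativity needs checking only when the outer operation is not an identity. Given $p\to p'$, $q_i\to q_i'$ and $\bar s\to\bar t$, it then asserts that
\[c(p'\circ\bar q',\bar t)-c(p\circ\bar q,\bar s)=c(p',\bar q'(\bar t))-c(p,\bar q(\bar s)).\]
If some $s_j$ lies in $F^+$ then so does $t_j$, and the equation holds by (D1). Otherwise $\bar s=\bar t$ consists of generators, and the left side is zero. So is the right side: either both of its decompositions are improper, or they are related by (D2). Thus $A$ is a strict algebra.

\smallskip
\emph{Transport to the skeleton.} Let $B$ be the skeleton of $A$ obtained by collapsing the elements of $F^+$ of each colour to a single object with automorphism group $\mathbb Z/2$. Let $f:A\to B$ be the collapse. If $\TAlg_0$ is accessible then, by transport, $B$ is a strict algebra and $f$ is a pseudomorphism. For a decomposition $(p,\bar s)$, the structure isomorphism $\varphi(p,\bar s)$ is an element of $\mathbb Z/2$. Its naturality at $\bar\alpha:\bar s\to\bar t$ reads
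\[\varphi(p,\bar t)+p(f\bar\alpha)=c(p,\bar t)-c(p,\bar s)+\varphi(p,\bar s).\]
Taking $\bar s=\bar t$ shows that each non-identity operation of $B$ sends every tuple of arrows to $0$. The general case then shows that
\[\theta(p,\bar s):=\varphi(p,\bar s)-c(p,\bar s)\]
depends only on $p$ and $f\bar s$.

Since $p$ sends all arrows of $B$ to $0$, compatibility with composition reduces to $\varphi(p\circ\bar q,\bar g)=\varphi(p,\bar q(\bar g))$ for tuples of generators $\bar g$. Hence $\varphi$ takes the same value on any two decompositions of the same element.

\smallskip
\emph{The contradiction.} Let $\sigma$ range over the $2^n$ substitutions that send each $a_k$ to either $a_k$ or $b_k$. As $\sigma d$ and $\sigma d'$ have the same value,
\[c(\sigma d)-c(\sigma d')=\theta(\sigma d')-\theta(\sigma d).\]
Sum this over $\sigma$. The left side sums to $1$, since the only one of these decompositions equivalent to $d$ is $d$ itself.

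Now $d$ is proper and there are no constants, so some $a_k$ occurs inside an entry of $d$ that lies in $F^+$. Changing $\sigma$ at $a_k$ does not alter the image of that entry under $f$, and so does not alter $\theta(\sigma d)$. The terms $\theta(\sigma d)$ therefore cancel in pairs, and likewise the terms $\theta(\sigma d')$. So the right side sums to $0$, a contradiction.

\smallskip
Finally let $P$ be unitary, and construct the $P_+$-algebra $A$ as above. Then $A\sqcup\{1\}$ is a $P$-algebra, where an input equal to $1$ is absorbed by composing the operation with the constant. Transport its structure to $B\sqcup\{1\}$. The equations just used concern only operations of $P_+$ and objects of $A$, so they give the same contradiction.
\end{proof}

\begin{Example}
Let $P$ have one colour, with $P(1)$ terminal and $P(0)$ empty or terminal. Suppose that it has a strictly associative binary operation. A proper decomposition in three distinct generators singles out an unordered pair of them, and neither move changes this pair. So $(ab)c$ and $a(bc)$ are inequivalent decompositions of one element.

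Hence strict monoidal categories, permutative categories, strict braided monoidal categories and commutative monoids in $\Cat$ all fail to be accessible when taken with their pseudomorphisms. The first of these was obtained in Section 6.2 of \cite{Bou} from Isbell's argument.
\end{Example}

\subsection{The graded case}
An operad of sets without constants is \emph{graded} if its operations have weights in $\mathbb N$ that are invariant under permutations and additive under composition, with only the identities having weight $0$. Such an operad is positive. If the identities are the only unary operations then the arity minus one is a grading. By a \emph{free} operad we mean one that is free on a symmetric collection, where the symmetric groups need not act freely.

\begin{Lemma}\label{lem:levi}
A graded equidivisible operad is free.
\end{Lemma}
\begin{proof}
Let $M$ be the collection of non-identity operations that have no proper decomposition when applied to distinct generators. We show by induction on the weight $m$ that each operation $r$ is the composite of a unique $M$-labelled tree. This is clear for the identities and for $r\in M$.

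Otherwise, in a proper decomposition $(p,\bar s)$ of $r(\bar a)$, both $p$ and the $s_i$ have weight less than $m$. Grafting their unique trees gives a tree $\tau(p,\bar s)$ with composite $r$. Every tree with composite $r$ arises in this way, by cutting just above the root. In a move (D1), all of $p$, $q_i$, $s_j$, $p\circ\bar q$ and $q_i(\bar s)$ have weight less than $m$. So both sides yield the tree obtained by grafting the three layers. The move (D2) is trivial for an operad of sets. By equidivisibility, $\tau(p,\bar s)$ is therefore independent of the decomposition.
\end{proof}

\begin{Theorem}\label{thm:operads}
Let $P$ be an operad of sets which either has no constants or is unitary, and suppose that $P_+$ is graded. The following are equivalent.
\begin{enumerate}
\item The category $\TAlg_0$ is accessible.
\item $\TAlg\in\Lpm$.
\item $P_+$ is a free operad.
\end{enumerate}
\end{Theorem}
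\begin{proof}
Theorem~\ref{thm:monads} gives $(1)\Leftrightarrow(2)$. Proposition~\ref{prop:obstruction} and Lemma~\ref{lem:levi} give $(1)\Rightarrow(3)$. It remains to establish transport when $P_+$ is free on a collection $M$.

Let $A$ be an algebra and $e:Y\to A$ an equivalence. Let $E$ be the operad whose operations are the triples $(p,t,\psi)$, where $p$ is an operation of $P$, the functor $t$ is an operation on $Y$ of the same type, and $\psi:e\circ t\cong p\circ(e\times\dots\times e)$. Composition is by pasting. A section of $E\to P$ is exactly a strict algebra structure on $Y$ together with a pseudomorphism structure on $e$.

Since $e$ is fully faithful, to give $(t,\psi)$ is to choose, for each tuple $\bar y$ of objects, an object $t(\bar y)$ and an isomorphism $et(\bar y)\cong p(e\bar y)$. These choices are subject to no conditions, and they exist because $e$ is essentially surjective. By making them constant on the orbits of the stabiliser of $p$, we obtain a lift of $p$ fixed by that stabiliser. Hence $M$ lifts equivariantly to $E$, which settles the case without constants.

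Now let $P$ be unitary with constant $*$. For $m\in M$ of arity $n$, the operation $\partial_im=m\circ_i*$ is either $*$ or a tree in generators of arity less than $n$. The operad $P$ is presented by $M$, the constant $*$, and the relations $m\circ_i*=\partial_im$. Indeed these relations reduce every tree to $*$ or to a tree without constants, and the latter are distinct in $P$. The same holds for the suboperad generated by $*$ and the generators of arity at most $n$.

First lift $*$, obtaining an object $1\in Y$. Then lift the generators by induction on their arity $n$, as for Reedy cofibrant operads \cite{Fre}. The relation for $m\circ_i*$ prescribes the choice at precisely those tuples with $y_i=1$. Two prescriptions agree where both apply, since the section is already defined in arities less than $n$. For the same reason they are invariant under the stabiliser of $m$. We make the remaining choices as before.
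\end{proof}

A small category $\A$ is an operad with only unary operations, and in this case $\TAlg=Ps(\A,\Cat)$. We obtain a converse to Theorem 5.8 of \cite{Bou}.

\begin{Cor}
For a graded small category $\A$, the following are equivalent.
\begin{enumerate}
\item $Ps(\A,\Cat)_0$ is accessible.
\item $Ps(\A,\C)\in\Lpm$ for every $\C\in\Lpm$.
\item $\A$ is free on a graph.
\end{enumerate}
\end{Cor}
\begin{proof}
The implication $(3)\Rightarrow(2)$ is the cited theorem, $(2)\Rightarrow(1)$ is clear, and $(1)\Rightarrow(3)$ is a case of Theorem~\ref{thm:operads}.
\end{proof}

For instance, strictly commutative squares of functors, with the pseudonatural transformations between them, do not form an accessible category.

\section{Beyond the graded case}\label{sect:ungraded}

We close by showing that the grading in Theorem~\ref{thm:operads} cannot be omitted, and that no algorithm can take its place. For a group $G$, let $G_+$ be the monoid obtained by adjoining a new identity. The old identity becomes a non-trivial idempotent, so $G_+$ is never a free monoid.

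\begin{Prop}
$Ps(G_+,\Cat)$ is accessible if and only if $G$ is a free group.
\end{Prop}
\begin{proof}
As in Section~\ref{sect:operads}, accessibility is equivalent to transport.

Suppose that transport holds, and choose a surjection $\pi:L\to G$ from a free group. Let $A$ be the connected groupoid with objects the elements of $G$, and arrows $g\to h$ the elements $w\in L$ with $g\pi(w)=h$. Then $G_+$ acts on $A$ through left multiplication. Transport this action to the full subgroupoid on the identity element of $G$. The inclusion becomes a pseudomorphism, whose structure isomorphisms amount to elements $w_g\in L$ with $\pi(w_g)=g$. Compatibility with composition says that $w_{gh}=w_gw_h$. So $G$ embeds in $L$, and is free by the Nielsen--Schreier theorem.

Conversely let $G$ be free. On splitting the idempotent, an action of $G_+$ on $A$ becomes a category $A_1$ with a $G$-action, together with functors $i:A_1\to A$ and $r:A\to A_1$ such that $ri=1$. Let $e:Y\to A$ be an equivalence, and let $v:S\to A_1$ be the inclusion of a skeleton.

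Each free generator of $G$ induces an autoequivalence of $S$, which is an automorphism because $S$ is skeletal. So the $G$-action transports along $v$. Next choose $i':S\to Y$ with an isomorphism $ei'\cong iv$. If $i's=i's'$ then $vs\cong vs'$, as $ri=1$, and so $s=s'$. Thus $i'$ is injective on objects.

Finally choose $r':Y\to S$ and an isomorphism $vr'\cong re$, one object at a time. At an object $i's$, take $r'i's=s$ with the isomorphism $vs=rivs\cong rei's$ already determined. Elsewhere choose freely. Then $r'i'=1$, and the chosen isomorphisms respect this relation. Letting $g\in G$ act on $Y$ as $i'gr'$ gives an action of $G_+$ for which $e$ is a pseudomorphism.
\end{proof}

A finite presentation of $G$ effectively yields one of $G_+$. Freeness of a finitely presented group is undecidable by the Adian--Rabin theorem \cite[Chapter IV]{LS}. We therefore have:

\begin{Cor}
No algorithm decides, given a finite presentation of a monoid $M$, whether $Ps(M,\Cat)$ is accessible.
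\end{Cor}

\begin{thebibliography}{99}

\bibitem{AR}
{\sc Ad\'amek, J. and Rosick\'y, J.}
{\em Locally Presentable and Accessible Categories}. London Mathematical Society Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem{BKPS}
{\sc Bird, G., Kelly, G.~M., Power, A.~J. and Street, R.}
Flexible limits for $2$-categories. {\em J. Pure Appl. Algebra 61} (1989), 1--27.

\bibitem{BKP}
{\sc Blackwell, R., Kelly, G.~M. and Power, A.~J.}
Two-dimensional monad theory. {\em J. Pure Appl. Algebra 59} (1989), 1--41.

\bibitem{BV}
{\sc Boardman, J.~M. and Vogt, R.~M.}
{\em Homotopy Invariant Algebraic Structures on Topological Spaces}. Lecture Notes in Mathematics 347, Springer, 1973.

\bibitem{Bou}
{\sc Bourke, J.}
Accessible aspects of $2$-category theory. {\em J. Pure Appl. Algebra 225} (2021). arXiv:2003.06375.

\bibitem{BL1}
{\sc Bourke, J. and Lack, S.}
Accessible $\infty$-cosmoi. {\em J. Pure Appl. Algebra 227} (2023).

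\bibitem{BL2}
{\sc Bourke, J. and Lack, S.}
On $2$-categorical $\infty$-cosmoi. arXiv:2305.16002.

\bibitem{DLO}
{\sc Di Liberti, I. and Osmond, A.}
Bi-accessible and bipresentable $2$-categories. arXiv:2203.07046.

\bibitem{Fre}
{\sc Fresse, B.}
{\em Homotopy of Operads and Grothendieck--Teichm\"uller Groups}. Mathematical Surveys and Monographs 217, American Mathematical Society, 2017.

\bibitem{GT}
{\sc Gambino, N. and Tendas, G.}
Isoregular theories, accessible $2$-categories, and free constructions. arXiv:2606.26717.

\bibitem{Kel}
{\sc Kelly, G.~M.}
Doctrinal adjunction. In {\em Category Seminar, Sydney}, Lecture Notes in Mathematics 420, Springer, 1974, 257--280.

\bibitem{Lack}
{\sc Lack, S.}
Codescent objects and coherence. {\em J. Pure Appl. Algebra 175} (2002), 223--241.

\bibitem{Levi}
{\sc Levi, F.~W.}
On semigroups. {\em Bull. Calcutta Math. Soc. 36} (1944), 141--146.

\bibitem{LS}
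{\sc Lyndon, R.~C. and Schupp, P.~E.}
{\em Combinatorial Group Theory}. Springer, 1977.

\bibitem{Mak}
{\sc Makkai, M.}
Generalized sketches as a framework for completeness theorems. Part I. {\em J. Pure Appl. Algebra 115} (1997), 49--79.

\bibitem{MP}
{\sc Makkai, M. and Par\'e, R.}
{\em Accessible Categories: The Foundations of Categorical Model Theory}. Contemporary Mathematics 104, American Mathematical Society, 1989.

\bibitem{Sch}
{\sc Schauenburg, P.}
Turning monoidal categories into strict ones. {\em New York J. Math. 7} (2001), 257--265.

\end{thebibliography}
\end{document}
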